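\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb CP}}
\newcommand{\A}{{\cal A}}
\newcommand{\kk}{{\mathfrak k}}

\begin{document}

\title{Symplectic capacities of toric manifolds\\ and finite dimensional Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simple proof of G.~Lu's combinatorial estimates for the
Gromov width and the pseudo symplectic capacities of projective toric
manifolds. It uses no holomorphic curves, Gromov-Witten invariants or
Floer theory. They are replaced by Morse theory on a compact manifold
of trigonometric polynomials and by division of polynomials with
remainder. The proof gives Lu's sharper estimate for Fano manifolds as
well, without the Fano assumption.
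\end{abstract}

\section{Introduction and main results}

Upper bounds for the Gromov width ${\cal W}_G$ and for capacities of
Hofer-Zehnder type of a closed symplectic manifold are usually derived
from holomorphic curves. In this way Lu [Lu1] estimated the capacities
of every projective toric manifold in terms of its fan. Since these
manifolds need not be semipositive, the argument depends on virtual
moduli cycles. On the other hand, a toric manifold is a quotient of a
linear space, where Fourier series are available. The aim of this paper
is to show that this is enough to prove Lu's theorem.\vspace{2mm}

We begin with the {\it pseudo symplectic capacities} of [Lu2]. Let
$(M,\omega)$ be a closed connected symplectic manifold. Call a smooth
function $H$ on $M$ {\it slow} if $\dot x=X_H(x)$ has no nonconstant
periodic solution of period less than $1$. Given nonzero homology
classes $\alpha_0,\alpha_\infty$, consider the functions $H$ that admit
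compact codimension zero submanifolds $P\subset{\rm Int}(Q)$, with
connected smooth boundaries, such that:
\begin{description}
\item[(a)] $H=\min H=0$ on $P$, and $H=\max H$ outside ${\rm Int}(Q)$;
\item[(b)] $\alpha_0$ is represented by a cycle in ${\rm Int}(P)$, and
$\alpha_\infty$ by a cycle in $M\setminus Q$;
\item[(c)] $0$ and $\max H$ are isolated among the critical values of $H$.
\end{description}
Then $C_{HZ}^{(2)}(M,\omega;\alpha_0,\alpha_\infty)$ is the supremum of
$\max H$ over the slow functions of this kind. One obtains
$C_{HZ}^{(2\circ)}$ if only contractible solutions are forbidden.

Let $\Sigma$ be a complete regular fan in $\R^n$, let $u_1,\dots,u_d$ be
the primitive generators of its rays, and let $\varphi$ be a strictly
convex support function for it. Thus $\Sigma$ is the normal fan of the
Delzant polytope
$$\triangle_\varphi=\{x\in(\R^n)^\ast\,|\,
\ell_j(x):=\langle x,u_j\rangle+\varphi(u_j)\ge 0,\ j=1,\dots,d\}.$$
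As in [Lu1], the toric manifold $X=X_\Sigma$ carries the K\"ahler form
$\omega$ (denoted there by $\varphi$) for which $\triangle_\varphi$ is the
moment polytope of the action of $\T^n=\R^n/2\pi\Z^n$ on
$(X,2\pi\omega)$. Put
$$R(\Sigma)=\Bigl\{b\in\Z^d\,\Bigm|\,\sum_j b_ju_j=0\Bigr\},\qquad
\deg_\varphi(b)=\sum_j\varphi(u_j)b_j.$$
With $R_+=(R(\Sigma)\cap\Z^d_{\ge 0})\setminus\{0\}$ define
$$\Lambda(\Sigma,\varphi)=\max\Bigl\{\deg_\varphi(b)\,\Bigm|\,
b\in R_+,\ \sum_j b_j\le n+1\Bigr\},\qquad
\Upsilon(\Sigma,\varphi)=\min_{b\in R_+}\deg_\varphi(b).$$
The following is the main theorem of [Lu1].\vspace{2mm}

\noindent{\bf Theorem 1.1.} ([Lu1, Theorem 1.1])\hspace{2mm}{\it Let $n\ge 2$,
and let $C$ be $C_{HZ}^{(2)}$ or $C_{HZ}^{(2\circ)}$. Then
$$0<\Lambda(\Sigma,\varphi)\le (n+1)\max_j\varphi(u_j),\leqno(1.1)$$
$${\cal W}_G(X,\omega)\le C(X,\omega;pt,PD([\omega]))\le
\Lambda(\Sigma,\varphi),\leqno(1.2)$$
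$${\cal W}_G(X,\omega)\ge\frac{1}{2\pi}{\cal W}_G\Bigl({\rm
Int}(\triangle_\varphi)\times\T^n,\ \sum^n_{k=1}dx_k\wedge
d\theta_k\Bigr).\leqno(1.3)$$}

Our proof also covers $n=1$. The only difficult assertion is the second
inequality in (1.2). We deduce it from the next statement.\vspace{2mm}

\noindent{\bf Theorem 1.2.}\hspace{2mm}{\it Let $H$ be a slow function on
$(X,\omega)$ such that $\omega$ is exact on the open set $\{H<\max H\}$.
Then $\max H-\min H\le\Upsilon(\Sigma,\varphi)$.}\vspace{2mm}

The proof in [Lu1] rests on three substantial results. These are the
construction of Gromov-Witten invariants of general closed symplectic
manifolds, the nonvanishing theorem of Koll\'ar and Ruan for uniruled
manifolds, and the estimate of $C$ by Gromov-Witten invariants in [Lu2,
Theorem 1.10], which is based on the virtual cycle arguments of [LiuT].
The closest later work is due to Bonala and Cupit-Foutou [BoCu]. They
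proved ${\cal W}_G\le\Upsilon$ for all projective toric manifolds by means
of minimal rational curves, again through the Koll\'ar-Ruan argument. To
reach the capacities $C$ by that route one still needs [Lu2]. We claim
novelty for the proof rather than for the estimates.

None of these results is used below. Apart from Delzant's construction
we need Sard's theorem, the Arzel\`a-Ascoli theorem, the stable manifolds
of a Morse-Bott function on a compact manifold, and the Thom isomorphism.
The idea is as follows. If $H$ is slow, then at a nonconstant loop the
differentials of the unperturbed and of the perturbed action never point
in opposite directions. So a gradient flow of the first, whose critical
points are explicit, preserves a superlevel set $W$ of the second. This
forces certain equivariant cohomology classes to vanish on $W$. If the
oscillation of $H$ exceeds $\Upsilon$, we can write down such a class that
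does not vanish.

Several ingredients are borrowed. Lifting the action functional to $\C^d$
with Lagrange multipliers goes back to Fortune and Weinstein [FoW] and
Givental [Giv1]. The spaces of polynomial loops and their Euler classes
come from [Giv2], [Vl] and [Ir]. The rotation symmetry of the problem was
exploited, for holomorphic spheres, by Hofer and Viterbo [HV].
Proposition 3.2 adapts the argument of Atiyah and Bott [AB] to an open
subset, and its degree condition is the one that characterizes the
canonical classes of McDuff and Tolman [McT]. Flattening $H$ near its
critical values is a standard device (cf.\ [Us]).\vspace{2mm}

\noindent{\bf Remark 1.3.}\quad We shall obtain (1.2) with $\Upsilon$ in
place of $\Lambda$. For Fano manifolds this is [Lu1, Theorem 1.2]. A
non-Fano counterexample is proposed in [Lu1, Remark 1.5], but $\Upsilon$
is miscalculated there, as was noticed in [AHN].\vspace{2mm}

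Section 2 describes $X$ and its spaces of polynomial loops. Section 3
contains the proofs of both theorems, and Section 4 two short examples.

\section{Preliminaries on toric manifolds}

We write $\triangle=\triangle_\varphi$ and $\Upsilon=\Upsilon(\Sigma,\varphi)$.
Homology and cohomology have real coefficients.\vspace{2mm}

\noindent{\bf 2.1. Delzant's construction.}\quad Let
$\kk=R(\Sigma)\otimes\R\subset\R^d$ and extend $\deg_\varphi$ linearly to
$\kk$. The torus $K=\kk/R(\Sigma)$ acts on $\C^d$ by
$e^{2\pi i\lambda}z=(e^{2\pi i\lambda_j}z_j)_j$. Then $(X,\omega)$ is the
symplectic quotient $Z/K$ of the standard $\C^d$ at the level
$$Z=\Bigl\{z\in\C^d\,\Bigm|\,\pi\sum_j\lambda_j|z_j|^2=
\deg_\varphi(\lambda)\ \ \forall\lambda\in\kk\Bigr\}.\leqno(2.1)$$
Equivalently, $z\in Z$ if and only if there is $x\in\triangle$ with
$\pi|z_j|^2=\ell_j(x)$ for all $j$. The manifold $X$ is simply connected,
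and
$$[\omega]=\sum_j\varphi(u_j)c_j,\leqno(2.2)$$
where $c_j$ is Poincar\'e dual to the divisor $\{z_j=0\}$ (see [Del], [Gu]).
For $x\in\triangle$ the vectors $u_j$ with $\ell_j(x)=0$ are part of a basis
of $\Z^n$. Hence for $\lambda\in\kk$:
$$\begin{array}{l}
\mbox{if $\lambda_j\in\Z$ whenever $\ell_j(x)>0$, then $\lambda\in R(\Sigma)$;}\\
\mbox{if $\lambda_j=0$ whenever $\ell_j(x)>0$, then $\lambda=0$.}
\end{array}\leqno(2.3)$$

The next lemma is known (cf.\ [Ba], [BoCu]). Its proof extends the
computation of $\Upsilon$ as a facet width in [AHN].\vspace{2mm}

\noindent{\bf Lemma 2.1.}\hspace{2mm}{\it We have $\Upsilon>0$, and
$\Upsilon=\deg_\varphi(a)$ for some $a\in R_+\cap\{0,1\}^d$ with
$2\le\sum_j a_j\le n+1$. In particular
$\Upsilon\le\Lambda(\Sigma,\varphi)$.}\vspace{2mm}

\noindent{\bf Proof.}\quad Let $w_j=\max_\triangle\ell_j>0$. For $b\in R_+$
and any $x$ we have $\deg_\varphi(b)=\sum_j b_j\ell_j(x)$, and therefore
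$$\deg_\varphi(b)\ge b_jw_j,\quad j=1,\dots,d.\leqno(2.4)$$
Choose $i$ with $w_i$ minimal and a vertex $x$ with $\ell_i(x)=w_i$. Then
$-u_i$ is a nonnegative integral combination of the $n$ vectors $u_j$
with $\ell_j(x)=0$. This is a relation $a\in R_+$ with at most $n+1$
nonzero entries and with $\deg_\varphi(a)=\ell_i(x)=w_i$. Now (2.4) gives
$\Upsilon=w_i$ and $a_j\le 1$ for all $j$. Finally $\sum_j a_j\ge 2$
because $u_i\ne 0$. \hfill$\Box$\vspace{2mm}

\noindent{\bf 2.2. Polynomial loops.}\quad Let $N\ge 2$, and let
$\|\cdot\|$ be the $L^2$-norm on $S^1=\R/\Z$. Denote by $Z_N$ the set of
loops $z:S^1\to\C^d$ of the form
$$z_j(t)=\sum_{|k|\le N}z_{j,k}e^{2\pi ikt}$$
that satisfy the equations (2.1) with $\|z_j\|$ in place of $|z_j|$. It is
a compact level set of the moment map of $K$ on the vector space of all
loops of this form. By (2.3), $K$ acts freely on it. So the level is
regular and $Y=Z_N/K$ is a closed manifold. The circle acts on $Y$ by
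shifting $t$, and preserves the {\it action}
$$\A(z)=\pi\sum_{j,k}k|z_{j,k}|^2.$$

By Lagrange's rule, $[z]$ is critical for $\A$ if and only if there is
$\lambda\in\kk$ with $(k-\lambda_j)z_{j,k}=0$ for all $j,k$. Then
$\lambda\in R(\Sigma)$ by (2.3). So the critical set is the union of the
sets
$$F_b=\{[z]\in Y\,|\,z(t)=e^{2\pi ibt}z(0)\},\quad b\in R(\Sigma).$$
They are pointwise fixed by $S^1$. By (2.3), $b$ is determined by the
positions of the nonzero coefficients of any loop in $F_b$. Thus the $F_b$
are disjoint, and the set $B$ of those $b$ with $F_b\ne\emptyset$ is finite.
If all $|b_j|\le N$, we identify $F_b$ with $X$ by $[z]\mapsto[z(0)]$.

On $Z_N$ we have, for each $b\in B$,
$$\A(z)=\deg_\varphi(b)+\pi\sum_{j,k}(k-b_j)|z_{j,k}|^2.\leqno(2.5)$$
At points over $F_b$ the coordinate directions $z_{j,k}$, $k\ne b_j$, are
tangent to $Z_N$. Hence $F_b$ is a submanifold with these directions as
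normal directions. By (2.5), $\A$ is a Morse-Bott function, equal to
$\deg_\varphi(b)$ on $F_b$.\vspace{2mm}

\noindent{\bf 2.3. Equivariant classes.}\quad Write
$H^\ast_{S^1}(pt)=\R[\hbar]$. If $S^1$ acts trivially on a manifold $O$,
then $H^\ast_{S^1}(O)=H^\ast(O)[\hbar]$. We denote the degree in $\hbar$
by $\deg_\hbar$, with $\deg_\hbar 0=-\infty$.

For $k\in\Z$ let $(\lambda,\theta)\in K\times S^1$ act on $\C$ by
$e^{2\pi i(\lambda_j+k\theta)}$. This gives an $S^1$-equivariant line bundle
$L_{j,k}=Z_N\times_K\C$ over $Y$. Its equivariant Euler class is
$\xi_j+k\hbar$, where $\xi_j$ is that of $L_{j,0}$. For $|k|\le N$ the
coefficient $z_{j,k}$ is an equivariant section of $L_{j,k}$. We use the
same letter for a polynomial in $\R[\xi_1,\dots,\xi_d,\hbar]$ and for the
class it defines in $H^\ast_{S^1}(Y)$. For $b\in B$ put
$$E_b(\xi,\hbar)=\prod^d_{j=1}\ \prod_{|k|\le N,\ k>b_j}(\xi_j+k\hbar),$$
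and let $r_b$ be the number of factors.\vspace{2mm}

\noindent{\bf Lemma 2.2.}\hspace{2mm}{\it Let $b\in B$ and
$y_j=\xi_j+b_j\hbar$.
\begin{description}
\item[(i)] $y_j|_{F_b}$ lies in $H^2(F_b)$. It equals $c_j$ if all
entries of $b$ lie in $[-N,N]$.
\item[(ii)] As an element of $\R[y_1,\dots,y_d][\hbar]$, $E_b$ has degree
$r_b$ and its leading coefficient is a positive constant. Its restriction
to $F_b$ is the equivariant Euler class of the positive normal bundle of
$F_b$ with respect to $\A$.
\item[(iii)] $E_b|_{F_{b'}}=0$ if $b'\ne b$ and
$\deg_\varphi(b')\ge\deg_\varphi(b)$.
\item[(iv)] $E_b(0,\hbar)=0$ if $b\ne 0$ and $\deg_\varphi(b)<\Upsilon$.
\end{description}}

\noindent{\bf Proof.}\quad (i) Over $F_b$ the shift by $\theta$ acts on
$z$ and on the fibre of $L_{j,b_j}$ as the element $\theta b$ of $K$ does.
So $S^1$ acts trivially on $L_{j,b_j}|_{F_b}$. When $F_b=X$ this is the
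line bundle of the divisor $\{z_j=0\}$.

(ii) The factors of $E_b$ are $y_j+(k-b_j)\hbar$ with $k>b_j$. By (2.5) the
positive normal bundle is the sum of the corresponding $L_{j,k}$.

(iii) By (2.5) the section $(z_{j,k})_{k>b_j}$ of this sum can vanish only
in $F_b\cup\{\A<\deg_\varphi(b)\}$. So it has no zero on $F_{b'}$.

(iv) By the definition of $\Upsilon$ we have $b\notin R_+$. So some $b_j$
is negative, and $\xi_j$ is a factor of $E_b$. \hfill$\Box$

\section{Proof of the main theorems}

\noindent{\bf 3.1. The perturbed action.}\quad Let $H$ be slow, with
$\min H=0$ and $\max H>\Upsilon$. Its critical values form a compact set of
measure zero. Hence there is a smooth $f:\R\to[0,\infty)$ with
$$f(0)=0,\qquad 0\le f'<1,\qquad m:=f(\max H)>\Upsilon,$$
such that the support of $f'$ consists of regular values of $H$ in
$(0,\max H)$. Extend the pullback of $H$ to $Z$ to a compactly supported
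$K$-invariant smooth function $\widehat H$ on $\C^d$, and put
$h=f\circ\widehat H\ge 0$. Fix a smooth $\chi:\R\to\R$ with
$0\le\chi'\le 1$, $\chi(t)=t$ for $t\le m$, and $\chi'(t)=0$ for $t\ge 2m$.
Define an $S^1$-invariant function on $Y$ by
$$G(z)=\chi\Bigl(\int^1_0h(z(t))\,dt+\delta\log\rho(z)\Bigr),\leqno(3.1)$$
where
$$\rho(z)=1+\pi\sum_{j,k}|k|\,|z_{j,k}|^2,\qquad\delta=\frac{4m}{\log N}.$$
The logarithmic term keeps the Lagrange multipliers far from the cutoff
frequency $N$. It disappears from the equations as
$N\to\infty$.\vspace{2mm}

\noindent{\bf Proposition 3.1.}\hspace{2mm}{\it If $N$ is large enough, then
for all $s\in[0,1]$ every critical point of $\A-sG$ on $Y$ is a critical
point of $\A$.}\vspace{2mm}

\noindent{\bf Proof.}\quad Suppose that for a sequence $N\to\infty$ there
are $s\in[0,1]$ and $[z]\in Y$ critical for $\A-sG$ but not for $\A$. We
suppress the index $N$. All constants in $O(\cdot)$ are independent of it.
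Let $\sigma=s\chi'$, with $\chi'$ evaluated at the argument in (3.1). Then
$0<\sigma\le 1$. So $\delta\log\rho\le 2m$, that is,
$\rho=\rho(z)\le\sqrt N$. Put $\kappa=\sigma\delta/\rho$. Lagrange's rule
gives $\lambda\in\kk$ with
$$2\pi(k-\lambda_j-\kappa|k|)z_{j,k}=\sigma\,(\nabla h(z))_{j,k},
\qquad |k|\le N,\leqno(3.2)$$
where $(\nabla h(z))_{j,k}$ are the Fourier coefficients of
$t\mapsto\nabla h(z(t))$.

{\it Step 1. Convergence.} Multiplying (3.2) by $\bar z_{j,k}$ and summing
over $k$, we get $|\lambda_j|\,\|z_j\|^2=O(\rho)$. Here
$\pi\|z_j\|^2=\ell_j(x)$ for some $x\in\triangle$. By (2.3) and compactness,
$\sum_j|\lambda_j|\ell_j(x)$ is bounded below on $\kk\times\triangle$ by a
positive multiple of $|\lambda|$. Hence $|\lambda|=O(\rho)$.

Write $\lambda=b+\mu$ with $b\in R(\Sigma)$ and $\mu=O(1)$, and set
$v(t)=e^{-2\pi ibt}z(t)$. Since $h$ is $K$-invariant, (3.2) becomes
$$-i\dot v=2\pi\mu v+Dv+\sigma\,\Pi\nabla h(v).\leqno(3.3)$$
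Here $\mu v=(\mu_jv_j)_j$, the operator $D$ multiplies the Fourier
coefficient $v_{j,k}$ by $2\pi\kappa|k+b_j|$, and $\Pi$ is the orthogonal
projection onto the modes with $|k+b_j|\le N$. From $|b|=O(\rho)$ we get,
for all trigonometric polynomials $w$,
$$\|Dw\|\le O(\delta)(\|w\|+\|\dot w\|).\leqno(3.4)$$
Also $|b|=O(\sqrt N)$, so $\Pi$ fixes any given Fourier mode for large $N$.

Since $\|v\|$ and $\nabla h$ are bounded, (3.3) and (3.4) bound $\|\dot v\|$.
After passing to a subsequence, $v\to v_\infty$ uniformly and weakly in
$W^{1,2}$, $\mu\to\mu_\infty$ and $\sigma\to\sigma_\infty$. Taking the limit
in each Fourier coefficient of (3.3) gives
$$-i\dot v_\infty=2\pi\mu_\infty v_\infty+\sigma_\infty\nabla
h(v_\infty).\leqno(3.5)$$

{\it Step 2. The limit.} Equation (3.5) is a Hamiltonian system with a
$K$-invariant Hamiltonian, so the moment map of $K$ is constant along
$v_\infty$. As $v_\infty$ satisfies the equations (2.1) on average, it lies
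in $Z$. Its projection $\gamma$ to $X$ is, up to time reversal, a
$1$-periodic orbit of $\sigma_\infty f\circ H$. Thus
$\dot\gamma=\pm\tau X_H(\gamma)$ with the constant
$\tau=\sigma_\infty f'(H(\gamma))\in[0,1)$. If $\tau>0$, then $\gamma$ lies on
a regular level of $H$ and gives a nonconstant orbit of $X_H$ of period
$\tau<1$. Hence $\tau=0$.

Since $f'\ge 0$, every zero of $f'$ is a zero of $f''$. So both
$\sigma_\infty\nabla h$ and $\sigma_\infty\nabla^2h$ vanish along $v_\infty$.
Now (3.5) gives $v_\infty(t)=e^{2\pi i\mu_\infty t}v_\infty(0)$, and
$\mu_\infty\in R(\Sigma)$ by periodicity and (2.3). Replacing $b$ by
$b+\mu_\infty$, we keep (3.3) and (3.4) and have in addition
$$\mu\to 0,\qquad \max_t|\sigma\nabla^2h(v(t))|\to 0.$$

{\it Step 3. The contradiction.} Differentiate (3.3) in $t$. Since $D$ and
$\Pi$ commute with $d/dt$, we obtain
$\|\ddot v\|\le o(1)(\|\dot v\|+\|\ddot v\|)$. But
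$2\pi\|\dot v\|\le\|\ddot v\|$. Thus $v$ is constant for large $N$. So
$[z]\in F_b$ is critical for $\A$, contrary to our assumption.
\hfill$\Box$\vspace{2mm}

\noindent{\bf 3.2. A vanishing criterion.}\quad Fix $N$ as in Proposition
3.1 and put $\Phi=\A-G$.\vspace{2mm}

\noindent{\bf Proposition 3.2.}\hspace{2mm}{\it Let $c$ be a regular value of
$\Phi|_{F_b}$ for all $b\in B$, and let $W=\{\Phi>c\}$. If
$\eta\in H^\ast_{S^1}(Y)$ satisfies
$$\deg_\hbar(\eta|_{F_b\cap W})<r_b\leqno(3.6)$$
for all $b\in B$, then $\eta|_W=0$.}\vspace{2mm}

\noindent{\bf Proof.}\quad We first construct an invariant metric on $Y$ with
$$\langle d\A,d\Phi\rangle\ge 0\quad\mbox{near }\Phi^{-1}(c).\leqno(3.7)$$
This condition is convex in the inner product on $T^\ast Y$. By a partition
of unity and averaging over $S^1$, it suffices to satisfy it near each
point $y\in\Phi^{-1}(c)$.

If $d\A(y)\ne 0$, the segment from $d\A(y)$ to $d\Phi(y)$ misses $0$ by
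Proposition 3.1. So both covectors are positive on some $V\in T_yY$. Any
inner product on $T_y^\ast Y$ close to $V\otimes V$ makes their product
positive, and this persists near $y$. If $y\in F_b$, then
$d(\Phi|_{F_b})(y)\ne 0$. So there are local coordinates $(p,q)$ with
$F_b=\{q=0\}$ and $p_1=\Phi$. By the Morse lemma with parameters $p$, we can
change $q$ so that $\A$ depends only on $q$. The Euclidean metric of these
coordinates has $\langle d\A,d\Phi\rangle=0$. This proves (3.7).

Consider the upward gradient flow of $\A$ for this metric. Every trajectory
converges to a critical point. By (3.7) there is $\varepsilon>0$ such that
$\Phi\ge\min\{\Phi(y),c+\varepsilon\}$ on the forward trajectory of any
$y\in W$. So the limit of a trajectory lies in $W$ if and only if the
trajectory enters $W$. The union $U$ of these trajectories is therefore
open and contains $W$.

List $B$ as $b^1,b^2,\dots$ in order of nonincreasing $\deg_\varphi$. Let
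$S_i$ be the set of points whose limit lies in $O_i=F_{b^i}\cap W$. It is an
open part of the stable manifold of $F_{b^i}$. By standard Morse-Bott theory
(see [AB], [AuBr]), $U_i=S_1\cup\dots\cup S_i$ is open in $U$, and $S_i$ is a
closed invariant submanifold of $U_i$ which the flow retracts onto $O_i$.
Along $O_i$ its normal bundle is the positive normal bundle of $F_{b^i}$.
With $U_0=\emptyset$, the Thom isomorphism gives exact sequences
$$H^{\ast-2r_{b^i}}_{S^1}(O_i)\longrightarrow H^\ast_{S^1}(U_i)
\longrightarrow H^\ast_{S^1}(U_{i-1}).$$
By Lemma 2.2(ii), the first map followed by restriction to $O_i$ is
multiplication by $E_{b^i}$.

Suppose that $\eta|_{U_{i-1}}=0$. Then $\eta|_{U_i}$ is the image of some
$\zeta$, and $\eta|_{O_i}=\zeta E_{b^i}$. If $\zeta\ne 0$, this product has
$\deg_\hbar\ge r_{b^i}$ by Lemma 2.2(i) and (ii), contrary to (3.6). So
$\eta|_{U_i}=0$. By induction $\eta|_U=0$. \hfill$\Box$\vspace{2mm}

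\noindent{\bf 3.3. Proof of Theorem 1.2.}\quad We may assume $\min H=0$.
Suppose that $\max H>\Upsilon$. Take $f$, $m$, $N$, $\Phi$ as above, and $a$
as in Lemma 2.1. Both $F_0$ and $F_a$ are copies of $X$, and (3.1) gives
$$\Phi|_{F_0}=-f\circ H,\qquad \Phi|_{F_a}\le\Upsilon-f\circ H.$$
By Sard's theorem we can choose $c$ as in Proposition 3.2 with
$\Upsilon-m<c<0$. Then $W$ contains a point $p\in F_0$, namely any minimum
point of $H$, and $F_a\cap W\subset\{H<\max H\}$.

Consider the polynomial
$$\eta_0=E_a\cdot\sum_j\varphi(u_j)(\xi_j+a_j\hbar).\leqno(3.8)$$
By Lemma 2.2(i) and (2.2) its second factor restricts to $[\omega]$ on $F_a$.
So it vanishes on $F_a\cap W$ by the hypothesis on $H$. Together with Lemma
2.2(iii) this gives $\eta_0|_{F_b\cap W}=0$ for all $b\in B$ with
$\deg_\varphi(b)\ge\Upsilon$. In particular (3.6) holds for these $b$.
Moreover, since $\sum_ja_j\ge 2$, the total degree of $\eta_0$ is
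$$dN-\sum_ja_j+1<dN=r_0,\leqno(3.9)$$
and
$$\eta_0(0,\hbar)=\Upsilon\hbar\prod^d_{j=1}\prod^N_{k=a_j+1}(k\hbar)\ne 0.
\leqno(3.10)$$

Starting from $\eta_0$, run through the $b\in B$ with
$\deg_\varphi(b)<\Upsilon$ in order of nonincreasing $\deg_\varphi$. At each
step replace the current polynomial by its remainder on division by $E_b$ in
$\R[y_1,\dots,y_d][\hbar]$, where $y_j=\xi_j+b_j\hbar$. This is possible by
Lemma 2.2(ii), and it does not increase the total degree because $E_b$ is
homogeneous. By Lemma 2.2(i) the remainder satisfies (3.6) for this $b$. By
Lemma 2.2(iii) its restrictions to the $F_{b'}$ treated earlier, including
those with $\deg_\varphi(b')\ge\Upsilon$, are unchanged. So the final
polynomial $\eta$ satisfies (3.6) for all $b\in B$, and $\eta|_W=0$ by
Proposition 3.2.

However, no step changes the value at $\xi=0$. For $b\ne 0$ this follows from
Lemma 2.2(iv), and for $b=0$ the quotient is zero by (3.9). Since
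$\xi_j|_p=0$ by Lemma 2.2(i), we get
$\eta|_p=\eta_0(0,\hbar)\ne 0$ from (3.10). This contradicts $p\in W$.
\hfill$\Box$\vspace{2mm}

\noindent{\bf 3.4. Proof of Theorem 1.1.}\quad Lemma 2.1 gives
$\Lambda(\Sigma,\varphi)\ge\Upsilon>0$. In particular $\max_j\varphi(u_j)>0$,
and (1.1) follows from $\deg_\varphi(b)\le(\sum_jb_j)\max_j\varphi(u_j)$ for
$b\in R_+$.

The two capacities in (1.2) agree because $X$ is simply connected. Let $H$ be
slow and satisfy (a)--(c) for $(pt,PD([\omega]))$. By (b) and the duality
$H_{2n-2}(X\setminus Q)\cong H^2(X,Q)$, the class $[\omega]$ vanishes on $Q$.
By (a), $\min H=0$ and $Q\supset\{H<\max H\}$. Hence Theorem 1.2 gives
$$C(X,\omega;pt,PD([\omega]))\le\Upsilon\le\Lambda(\Sigma,\varphi).$$

Next let the ball $\{\pi|z|^2<r\}\subset\C^n$ be symplectically embedded in
$X$, and let $\varepsilon>0$ be small. Choose a smooth function $g$ that
vanishes on $[0,\varepsilon]$, satisfies $0<g'<1$ on
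$(\varepsilon,r-\varepsilon)$, and equals a constant greater than
$r-3\varepsilon$ afterwards. Extend $H=g(\pi|z|^2)$ to $X$ by that constant.
Its nonconstant orbits have periods $1/g'>1$. Conditions (a)--(c) hold with
$P=\{\pi|z|^2\le\varepsilon\}$ and $Q=\{\pi|z|^2\le r-\varepsilon\}$, because
$H_{2n-2}(X,X\setminus Q)=0$. This proves the first inequality in (1.2).

Finally, on the part of $Z$ where no coordinate vanishes write
$z_j=\sqrt{\ell_j(x)/\pi}\,e^{i\vartheta_j}$, and put
$\theta=\sum_j\vartheta_ju_j\in\T^n$. The map $z\mapsto(x,\theta)$ is a
submersion onto ${\rm Int}(\triangle)\times\T^n$ whose fibres are the
$K$-orbits. The standard symplectic form restricts to
$$\frac{1}{2\pi}\sum^d_{j=1}d\ell_j\wedge d\vartheta_j=
\frac{1}{2\pi}\sum^n_{k=1}dx_k\wedge d\theta_k.$$
So ${\rm Int}(\triangle)\times\T^n$ embeds symplectically in
$(X,2\pi\omega)$, which gives (1.3). \hfill$\Box$

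\section{Examples}

\noindent{\bf Example 4.1.}\quad For $X=\CP^n$ we have $d=n+1$ and
$a=(1,\dots,1)$, and $\Upsilon$ is the area of a line. The total degree of
$\eta_0$ stays below $r_0$ if the second factor in (3.8) is raised to the
$n$-th power. The class $[\omega]^n$ vanishes on every proper open subset of
$X$. So the argument of \S3.3 gives $\max H-\min H\le\Upsilon$ for every slow
$H$. This is the bound of [HV] for the Hofer-Zehnder capacity of
$\CP^n$.\vspace{2mm}

\noindent{\bf Example 4.2.}\quad For an integer $k\ge 2$ and
$\alpha,\beta>0$, the functions
$$\ell_1=x_1,\quad\ell_2=x_2,\quad\ell_3=\alpha-x_2,\quad
\ell_4=\beta-x_1+kx_2$$
define a Hirzebruch surface that is not Fano. The semigroup $R_+$ is
generated by $(0,1,1,0)$ and $(1,0,k,1)$, so $\Upsilon=\Lambda=\alpha$. The
points of $Z$ with $z_2,z_4$ real and positive and
$\pi(|z_1|^2+|z_3|^2)<\alpha$ give a symplectic ball of capacity $\alpha$ in
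$X$. Hence both inequalities in (1.2) are equalities.

\begin{thebibliography}{BoCu}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, {\it The Yang-Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A, {\bf 308}(1983),
523--615.
\bibitem[AuBr]{AuBr} D. M. Austin and P. J. Braam, {\it Morse-Bott theory and
equivariant cohomology}, The Floer Memorial Volume, Progr. Math., {\bf 133},
Birkh\"auser, 1995, pp. 123--183.
\bibitem[AHN]{AHN} G. Averkov, J. Hofscheier and B. Nill, {\it Generalized
flatness constants, spanning lattice polytopes, and the Gromov width},
Manuscripta Math., {\bf 170}(2023), 147--165.
\bibitem[Ba]{Ba} V. V. Batyrev, {\it On the classification of smooth projective
toric varieties}, Tohoku Math. J., {\bf 43}(1991), 569--585.
\bibitem[BoCu]{BoCu} N. C. Bonala and S. Cupit-Foutou, {\it A note on the
Gromov width of toric manifolds}, arXiv:2211.04378.
\bibitem[Del]{Del} T. Delzant, {\it Hamiltoniens p\'eriodiques et images
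convexes de l'application moment}, Bull. Soc. Math. France, {\bf 116}(1988),
315--339.
\bibitem[FoW]{FoW} B. Fortune and A. Weinstein, {\it A symplectic fixed point
theorem for complex projective spaces}, Bull. Amer. Math. Soc.,
{\bf 12}(1985), 128--130.
\bibitem[Giv1]{Giv1} A. Givental, {\it A symplectic fixed point theorem for
toric manifolds}, The Floer Memorial Volume, Progr. Math., {\bf 133},
Birkh\"auser, 1995, pp. 445--481.
\bibitem[Giv2]{Giv2} A. Givental, {\it Homological geometry I. Projective
hypersurfaces}, Selecta Math. (N.S.), {\bf 1}(1995), 325--345.
\bibitem[Gu]{Gu} V. Guillemin, Moment maps and combinatorial invariants of
Hamiltonian $\T^n$-spaces, Progr. Math., {\bf 122}, Birkh\"auser, 1994.
\bibitem[HV]{HV} H. Hofer and C. Viterbo, {\it The Weinstein conjecture in the
presence of holomorphic spheres}, Comm. Pure Appl. Math., {\bf 45}(1992),
583--622.
\bibitem[Ir]{Ir} H. Iritani, {\it Quantum D-modules and equivariant Floer
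theory for free loop spaces}, Math. Z., {\bf 252}(2006), 577--622.
\bibitem[LiuT]{LiuT} G. Liu and G. Tian, {\it Weinstein conjecture and GW
invariants}, Commun. Contemp. Math., {\bf 2}(2000), 405--459.
\bibitem[Lu1]{Lu1} G. Lu, {\it Symplectic capacities of toric manifolds and
related results}, Nagoya Math. J., {\bf 181}(2006), 149--184; math/0312483.
\bibitem[Lu2]{Lu2} G. Lu, {\it Gromov-Witten invariants and pseudo symplectic
capacities}, Israel J. Math., {\bf 156}(2006), 1--63; math/0103195.
\bibitem[McT]{McT} D. McDuff and S. Tolman, {\it Topological properties of
Hamiltonian circle actions}, Int. Math. Res. Pap., 2006; math/0404338.
\bibitem[Us]{Us} M. Usher, {\it The sharp energy-capacity inequality}, Commun.
Contemp. Math., {\bf 12}(2010), 457--473.
\bibitem[Vl]{Vl} Y. Vlassopoulos, {\it Quantum cohomology and Morse theory on
the loop space of toric varieties}, math/0203083.

\end{thebibliography}
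\end{document}
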